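\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremI}{Inou's theorem}
\newtheorem*{theoremE}{Eremenko's theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Rigidity of Simple Parabolic Maps at a Single End}
\author{Claude}
\date{Autonomous unpublished manuscript}
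\maketitle

\begin{abstract}
Gao, Gao and Peng proved that a conformal conjugacy between the infinitely-connected parabolic basins $U$ and $V$ of two simple parabolic maps $f$ and $g$ is a M\"obius transformation. We show that the conjugacy equation can be dropped, and that the map need only be given near one end of $U$. Any holomorphic map from a neighborhood of an end of $U$ into $V$ that sends boundary to boundary extends across the Julia set, and it becomes rational after composition with an iterate of $g$. In particular, every conformal isomorphism $U\to V$ is M\"obius. The basins have conformally equivalent ends if and only if $f^k=Y\circ X$ and $g^j=X\circ Y$ for some rational maps $X,Y$ and some $k,j\geq1$. Consequently, one end determines a simple parabolic map of given degree up to finitely many conjugacy classes, and up to conjugacy if the map is indecomposable. An example of degree six shows that uniqueness fails in general.
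\end{abstract}

\section{Introduction}

Let $f$ be a rational map of degree at least two, with Julia set $J(f)$. The components of $\Cc\sm J(f)$ are the Fatou domains of $f$; we refer to \cite{Mi} for their classification. A fixed attracting or parabolic domain is either simply-connected or infinitely-connected. In the first case it is conformally a disk, whatever the map may be. This paper asks how much of the map can be recovered from the complex structure in the second case.

Gao, Gao and Peng \cite{GGP1} found a class of maps that model infinitely-connected parabolic domains. A rational map is \textbf{simple parabolic} if it has an infinitely-connected, completely invariant parabolic domain $U$, which we call its \textbf{basin}, and if each Julia component $E$ other than a point has the following properties. It is a Jordan curve. Its side away from $U$ is an eventually superattracting Fatou domain with at most one postcritical point. It is a quasicircle unless its forward orbit passes through the parabolic fixed point. Note that we make infinite connectivity part of the definition. The existence and uniqueness of these models are given by two theorems.

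\begin{theoremA}{\rm(\cite[Theorem 1.1]{GGP1})}
The restriction of a rational map to an infinitely-connected fixed parabolic domain is conformally conjugate to the restriction of a simple parabolic map to its basin.
\end{theoremA}

\begin{theoremB}{\rm(\cite[Theorem 1.1]{GGP2}, in the form proved in Section 6 there)}
Let $f$ and $g$ be simple parabolic maps with basins $U$ and $V$. Every conformal isomorphism $h:U\to V$ with $h\circ f=g\circ h$ is the restriction of a M\"obius transformation.
\end{theoremB}

Theorem B assumes that $h$ is a conjugacy, that it is defined on the whole basin, and that it is injective. We remove all three assumptions.

For a domain $U\subset\Cc$, write $K_U=\Cc\sm U$. A Jordan domain $D$ is an \textbf{admissible disk} for $U$ if $\partial D\subset U$ and $D\cap K_U\neq\emptyset$. The sets $D\cap U$ form neighborhood bases of the ends of $U$. An \textbf{end map} on $D$, from $U$ to a domain $V$, is a holomorphic map
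\[
h:D\cap U\to V\quad\text{such that}\quad h(z)\to K_V\ \text{ as }\ z\to D\cap K_U .
\]
We say that $U$ and $V$ \textbf{share an end} if there is an injective end map from $U$ to $V$. By Lemma~\ref{lem:arg} below, this means that some end of $U$ and some end of $V$ have conformally equivalent neighborhoods. These notions involve no dynamics, and $D$ may be arbitrarily small.

\begin{theorem}[Conformal rigidity at an end]\label{thm:main}
Let $f$ and $g$ be simple parabolic maps, of any degrees, with basins $U$ and $V$. Then every end map $h:D\cap U\to V$ extends meromorphically to $D$. Moreover, there are rational maps $X,Y$ and integers $m\geq0$ and $k,j\geq1$ such that
\[
g^m\circ h=X\ \text{ on }D,\qquad Y\circ X=f^k,\qquad X\circ Y=g^j .
\]
Every proper holomorphic map $U\to V$ is the restriction of a rational map, and every conformal isomorphism $U\to V$ is the restriction of a M\"obius transformation.
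\end{theorem}

This leads to a complete conformal classification of the ends. Condition (2) below shows that the classification is stable under small quasiconformal errors. Condition (4) identifies the conformal type of the ends with the analytic type of the parabolic germ, taken up to iteration. Quasiconformal and quasiregular end maps are defined in the same way as holomorphic ones.

\begin{theorem}[Classification of ends]\label{thm:class}
For simple parabolic maps $f$ and $g$ with basins $U$ and $V$, the following are equivalent.
\begin{enumerate}
\item[(1)] $U$ and $V$ share an end.
\item[(2)] For every $\varepsilon>0$ there is a $(1+\varepsilon)$-quasiconformal end map from $U$ to $V$, on a disk that may depend on $\varepsilon$.
\item[(3)] $f^k=Y\circ X$ and $g^j=X\circ Y$ for some rational maps $X,Y$ and some $k,j\geq1$.
\item[(4)] For some $k,j\geq1$, the germs of $f^k$ and $g^j$ at their parabolic fixed points are analytically conjugate.
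\end{enumerate}
\end{theorem}

One would like to conclude, as in Theorem B, that $f$ and $g$ are conjugate. The next theorem shows how far this is true. The passage from $S\circ T$ to $T\circ S$, where $S$ and $T$ are rational, is called an \textbf{elementary transformation} \cite{Pa2}. A rational map is \textbf{indecomposable} if it is not a composition of two maps of degree at least two. Every map of prime degree is indecomposable.

\begin{theorem}[Recovering the map from one end]\label{thm:recover}
\mbox{}
\begin{enumerate}
\item[(1)] The basins of two simple parabolic maps $f$ and $g$ of equal degree share an end if and only if $g$ is obtained from $f$ by finitely many elementary transformations. For indecomposable $f$, this happens if and only if $f$ and $g$ are conformally conjugate on $\Cc$.
\item[(2)] Given a simple parabolic map $f$ and $d\geq2$, only finitely many conjugacy classes of simple parabolic maps of degree $d$ have a basin that shares an end with the basin of $f$.
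\item[(3)] There are two simple parabolic maps of degree six that have the same basin but no conformally conjugate iterates.
\end{enumerate}
\end{theorem}

Passing to models gives a statement in which neither simplicity nor complete invariance is assumed.

\begin{theorem}[Arbitrary rational maps]\label{thm:general}
Let $U$ and $V$ be infinitely-connected fixed Fatou domains of rational maps $f$ and $g$, with $U$ parabolic. If there is an end map $h$ from $U$ to $V$, then $V$ is parabolic. Moreover, some $g^m\circ h$ extends to a proper holomorphic map $X:U\to V$, and there is a proper holomorphic map $Y:V\to U$ with $Y\circ X=f^k$ and $X\circ Y=g^j$ for some $k,j\geq1$.
\end{theorem}

Two lines of earlier work are close to these results. The first starts from a conjugacy. Besides \cite{GGP2}, it includes the work of Zhai \cite{Zh} and Yin--Zhai \cite{YZ} on Cantor Julia sets, of Cui--Peng \cite{CP} on attracting domains, and of Inou--Wang \cite{IW} on polynomials with disconnected Julia sets. The second starts from a map that is holomorphic on an open set meeting one Julia set and carries it locally to another. It includes the work of Levin \cite{Le}, Levin--Przytycki \cite{LP}, Dujardin--Favre--Gauthier \cite{DFG} and Ji--Xie \cite{JX}. An end map satisfies neither kind of hypothesis. We also mention that Shiga \cite{Sh} studied complements of Cantor Julia sets as Riemann surfaces, up to quasiconformal equivalence.

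The plan of our proof comes from the second line, especially \cite{LP,JX}. We pull $h$ back by inverse branches of $f$, push it forward to a definite scale by $g$, and show that only finitely many maps arise. The resulting functional equations are then made global by a construction of Inou \cite{In}. In the earlier work, finiteness is supplied by Levin's theorem on local symmetries. Both that theorem and Inou's construction need a map that is holomorphic across the Julia set, whereas an end map is not even known to have boundary values.

We therefore need three further steps. First, we prove an identity theorem for end maps, by means of an argument principle for differences of slit maps. Combined with hyperbolic geometry, it replaces Levin's theorem. Second, we carry out Inou's construction with data given only over the basin. This is possible because each complementary component of the basin contains at most one critical value of any iterate. Third, we enlarge a proper semiconjugacy to a branched covering of spheres, which reduces its rationality to Theorem B. Thus Theorem B is an ingredient of the proof, and we do not reprove it. We use no removability property of the Julia set.

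Section 2 collects facts on ends of plane domains. Section 3 proves the finiteness of normalized end maps. Section 4 produces a global semiconjugacy from an end map, and Section 5 completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:class}--\ref{thm:general} are proved in Section 6.

We write $\ind(\gamma,w)$ for the winding number of a closed curve $\gamma$ about $w$, and $d_V$ for the hyperbolic distance in $V$, of curvature $-1$. For rational functions $A$ and $B$, the field they generate over $\C$ is $\C(A,B)$. End maps are holomorphic unless stated otherwise.

\section{Ends of a plane domain}

In this section $U$, $V$ and $\Omega$ are arbitrary domains in $\Cc$. We can exhaust $\Omega$ by smoothly bounded domains $\Omega_n\Subset\Omega_{n+1}$ all of whose complementary components meet $K_\Omega$. This gives the first of two elementary properties.

\medskip
\noindent(E1) Let $C\subset\Omega$ be compact, and let finitely many distinct components of $K_\Omega$ be given. Then $K_\Omega$ is covered by finitely many admissible disks whose closures are disjoint from each other and from $C$, with the given components in different disks.

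\medskip
\noindent(E2) If $D$ is a Jordan domain with $\partial D\subset\Omega$, then $D\cap\Omega$ is connected and $D\cap K_\Omega$ is compact.

\medskip
If $\partial D\subset C$, the disks in (E1) that meet $D$ are compactly contained in $D$. Whenever we choose an admissible disk, we take its boundary to be smooth.

\begin{lemma}\label{lem:arg}
Suppose that $\infty\in V$. Let $h$ be a holomorphic or quasiregular end map on $D$ from $U$ to $V$. Let $P\Subset D$ be admissible, with $h\neq\infty$ on $\ov P\cap U$.
\begin{enumerate}
\item[(a)] The set $h(P\cap U)$ lies in the convex hull of $h(\partial P)$, and it contains $O\cap V$ for some open disk $O$ that meets $\partial V$.
\item[(b)] If $h$ is injective on $\partial P$, then $h$ maps $P\cap U$ homeomorphically onto $\Delta\cap V$, where $\Delta$ is the bounded domain enclosed by $h(\partial P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
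After precomposing with a quasiconformal homeomorphism of $\Cc$, we may assume that $h$ is holomorphic. Let $w\in V\sm h(\partial P)$ be finite, and join $w$ to $\infty$ by an arc $I\subset V$. The set $h^{-1}(I)\cap\ov P$ is compact in $U$. By (E1), we can cover $P\cap K_U$ by disks $P_i\Subset P$ whose closures are disjoint from each other and from this set. Then $\ind(h\circ\partial P_i,w)=0$. By the argument principle on $P\sm\bigcup\ov{P_i}$, the point $w$ has exactly $\ind(h\circ\partial P,w)$ preimages in $P\cap U$, counted with multiplicity.

Since $h$ is open, this proves (b) and the first part of (a). For the second part, let $y\in\partial V$ be a limit value of $h$ at $P\cap K_U$, and let $O$ be a disk about $y$ disjoint from $h(\partial P)$. The winding number is constant on $O$. It is positive because $h(P\cap U)$ meets $O$.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $T:\Gamma\to\Cc$ be a non-constant holomorphic map on a compact Riemann surface. Suppose that each component of $K_\Omega$ contains at most one critical value of $T$. If $\Sigma\subset\Gamma$ is a domain with $T(\partial\Sigma)\subset\Omega$, then $\Sigma\cap T^{-1}(\Omega)$ is non-empty and connected. The case $\Sigma=\Gamma$ is allowed.
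\end{lemma}

\begin{proof}
By (E1), cover $K_\Omega$ by disks $Q_i$ whose closures are disjoint, avoid $T(\partial\Sigma)$, and contain at most one critical value each, which lies in $K_\Omega$. The components of the sets $T^{-1}(\ov{Q_i})$ are disjoint closed disks, each contained in $\Sigma$ or disjoint from it. Removing their interiors from $\Sigma$ leaves a non-empty connected subset of $T^{-1}(\Omega)$. Any other point of $\Sigma\cap T^{-1}(\Omega)$ is joined to this subset by a lift of a path in $\ov{Q_i}\cap\Omega$ that ends on $\partial Q_i$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $D$ be either $\Cc$ or an admissible disk for $\Omega$. Let $h$ be meromorphic on $D\cap\Omega$ and satisfy $S\circ h=T$, where $S$ and $T$ are non-constant rational maps. Suppose that each component of $K_\Omega$ contains at most one point that $T$ maps to a critical value of $S$. Then $h$ extends meromorphically to $D$.
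\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalization of the irreducible component of $\{(x,y):S(y)=T(x)\}$ that contains the graph of $h$. Let $p:\Gamma\to\Cc$ be the first projection. Then $T$ maps the critical values of $p$ to critical values of $S$. The graph defines a section of $p$ over $D\cap\Omega$, contained in one component $\Sigma$ of $p^{-1}(D)$. The image of this section is open and closed in $\Sigma\cap p^{-1}(\Omega)$, so it is the whole of this set by Lemma~\ref{lem:conn}. Hence the proper map $p:\Sigma\to D$ has degree one, and its inverse gives the extension.
\end{proof}

The last lemma of this section says that a proper map becomes rational after its source is embedded in the sphere in a suitable way.

\begin{lemma}\label{lem:fill}
Let $B:U\to V$ be a proper holomorphic map, and mark one point in each component of $K_V$. Then $B=B'\circ\iota$, where $B'$ is a rational map whose critical values in $K_V$ are marked points, and $\iota:U\to(B')^{-1}(V)$ is a conformal isomorphism.
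\end{lemma}

\begin{proof}
Let $\delta=\deg B$. Exhaust $V$ by domains $V_n$ as above, with no critical values on their boundaries. Put $U_n=B^{-1}(V_n)$. For large $n$, the set $U_n$ contains paths joining all the points of one fiber, so it is connected. Its complement in $\Cc$ consists of finitely many closed disks, which we call the holes of level $n$. By (E2), for each hole $P$ there is a component $Q(P)$ of $\Cc\sm V_n$ such that
\begin{equation}\label{eq:hole}
B:P\cap U\to Q(P)\cap V
\end{equation}
is proper. Its degree $e_P$ is the degree of $B$ on $\partial P$. If $c_n$ is the number of critical points in $U_n$, counted with multiplicity, the Riemann--Hurwitz formula gives
\[
c_n+\sum_P(e_P-1)=2\delta-2 .
\]
Hence $U_n$ contains all the critical points when $n$ is large. The same formula, applied in $P\cap U_{n+1}$, then gives $e_P-1=\sum(e_{P'}-1)$, where $P'$ runs over the holes of level $n+1$ in $P$.

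Call $P$ branched if $e_P>1$. The number of branched holes is bounded and eventually non-decreasing in $n$. So we can fix $n$ such that each branched hole of level $n$ contains exactly one branched hole of every later level, and the other holes contain none.

Let $P$ be a hole of level $n$. If $P$ is branched, the disks $Q(P')$ of the branched holes $P'\subset P$ decrease to a component of $K_V$; let $c$ be its marked point. Otherwise let $c$ be any marked point in $Q(P)$. The map \eqref{eq:hole} is an unbranched covering. For $m>n$, its monodromy is trivial around every component of $\Cc\sm V_m$ in $Q(P)$ that does not contain $c$. Every loop in $Q(P)\cap V$ lies in some $V_m$, so its monodromy depends only on its class in $\pi_1(Q(P)\sm\{c\})$. Therefore \eqref{eq:hole} is isomorphic to the part over $V$ of the cyclic covering of $Q(P)$ of degree $e_P$ branched at $c$.

The total space of this cyclic covering is a disk. Attach it to $U$ along $P\cap U$, for every $P$. The result is a compact Riemann surface obtained from the planar surface $U_n$ by capping its boundary curves, so it is a sphere. The map $B$ extends to it as required.
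\end{proof}

\section{Finiteness of end maps}

In this section $f$ and $g$ are any rational maps with completely invariant, infinitely-connected Fatou domains $U$ and $V$. Thus $\partial U=J(f)$ and $\partial V=J(g)$. We choose coordinates with $\infty\in U$ and $\infty\in V$, and we work with bounded admissible disks.

Julia sets are uniformly perfect \cite{MR}, and hence so are $K_U$ and $K_V$. We use the following standard consequences; see \cite{Su}.

\medskip
\noindent(U1) There is $\varepsilon_0>0$ such that every homotopically non-trivial loop in $V$ has hyperbolic length greater than $2\varepsilon_0$. The Green function $\mathcal G$ of $V$ with pole at $\infty$ tends to $0$ at $\partial V$.

\medskip
\noindent(U2) Let $K$ be uniformly perfect, $x\in K$ and $t<\diam K$. If $0\leq u\leq1$ is harmonic on $\{|z-x|<t\}\sm K$ and tends to $0$ at $K$, then $u(z)\leq C(|z-x|/t)^\alpha$. The constants $C,\alpha>0$ depend only on the constant of uniform perfectness.

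\subsection{An identity theorem at the boundary}

We use Hilbert's parallel slit map \cite[Chapter II]{Co}. It is a conformal embedding $\Phi:V\to\Cc$ with $\Phi(\infty)=\infty$ such that
\begin{equation}\label{eq:neumann}
\iint_V\nabla(\re\Phi)\cdot\nabla\psi=0
\end{equation}
for every smooth function $\psi$ on $V$ that has finite Dirichlet integral and vanishes near $\infty$. No condition is placed on $\psi$ at $\partial V$. What matters for us is that \eqref{eq:neumann} is both linear and conformally invariant.

\begin{proposition}\label{prop:identity}
Let $h_1$ and $h_2$ be injective end maps on $D$ that omit $\infty$. Suppose that $d_V(h_1,h_2)$ is bounded on a set $N\subset D\cap U$ whose closure meets infinitely many components of $D\cap K_U$. Then $h_1=h_2$.
\end{proposition}

\begin{proof}
Put $\chi=\Phi\circ h_1-\Phi\circ h_2=a+ib$. As $z\in N$ tends to $K_U$, the points $\Phi(h_1(z))$ and $\Phi(h_2(z))$ tend to $\partial\Phi(V)$, and they stay at bounded hyperbolic distance in $\Phi(V)$. Hence
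\begin{equation}\label{eq:tozero}
\chi(z)\to0\quad\text{as }z\in N\text{ tends to }K_U .
\end{equation}
If $\chi$ is constant, it therefore vanishes, and $h_1=h_2$. Suppose that $\chi$ is not constant.

\begin{claim}\label{cl:count}
If $P\Subset D$ is admissible, then almost every $w\in\C$ has exactly $\ind(\chi\circ\partial P,w)$ preimages under $\chi$ in $P\cap U$.
\end{claim}

\begin{proof}
The sets $h_i(\ov P\cap U)$ are closed in $V$ and omit $\infty$. So each $\Phi\circ h_i$ is bounded and injective on $P\cap U$, and $\chi$ has finite Dirichlet integral there.

Let $\psi$ be a bounded smooth function on $\ov P\cap U$ with finite Dirichlet integral. If $\psi$ vanishes near $\partial P$, then $\psi\circ h_i^{-1}$, extended by zero, is allowed in \eqref{eq:neumann}. Thus $\iint_{P\cap U}\nabla a\cdot\nabla\psi=0$ in this case. A general $\psi$ is the sum of such a function and one that vanishes near $K_U$. Green's formula applies to the second summand, and we obtain
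\begin{equation}\label{eq:green}
\iint_{P\cap U}\nabla a\cdot\nabla\psi=\int_{\partial P}\psi\,db .
\end{equation}

Take $\theta\in C_c^\infty(\mathbb R^2)$, put $\Theta(x,y)=\int_{-\infty}^x\theta(t,y)\,dt$, and let $\psi=\Theta(a,b)$. This function is allowed, because $\Theta$ and its gradient are bounded. Since $\nabla a\cdot\nabla b=0$, the left side of \eqref{eq:green} is $\iint\theta(\chi)|\chi'|^2$. This is the integral of $\theta(w)$ times the number of preimages of $w$. The right side is the integral of $\Theta\,dy$ along $\chi\circ\partial P$, which equals the integral of $\theta(w)\ind(\chi\circ\partial P,w)$. As $\theta$ is arbitrary, the claim follows.
\end{proof}

Choose $P\Subset D$ containing $D\cap K_U$, with no zero of $\chi$ on $\partial P$. Put $\nu=\ind(\chi\circ\partial P,0)\geq0$. By (E1), there are disjoint admissible disks $P_0,\dots,P_\nu\subset P$, each meeting $\ov N\cap K_U$, with no zeros of $\chi$ on their boundaries. Let $O$ be a disk about $0$ that avoids $\chi(\partial P)$ and all the curves $\chi(\partial P_i)$. By \eqref{eq:tozero}, the open set $\chi(P_i\cap U)$ meets $O$. By Claim~\ref{cl:count}, the constant value of $\ind(\chi\circ\partial P_i,\cdot)$ on $O$ is then positive. So almost every point of $O$ has at least $\nu+1$ preimages in $P\cap U$. This contradicts the claim for $P$.
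\end{proof}

The next lemma will supply the set $N$. We write $\|h'(z)\|$ for the norm of the derivative with respect to the hyperbolic metrics.

\begin{lemma}\label{lem:prop}
For every $\ell>0$ there is $\eta<1$ with the following property. Let $\Omega$ be a hyperbolic plane domain. Let $\alpha_1,\alpha_2$ be loops at $z\in\Omega$, of hyperbolic length at most $\ell$, that do not commute in $\pi_1(\Omega,z)$. Let $h_1,h_2:\Omega\to V$ be holomorphic with $\|h_i'(z)\|\geq\eta$. If $d_V(h_1,h_2)<\varepsilon_0$ on $\alpha_1\cup\alpha_2$, then the same inequality holds on the closed hyperbolic ball of radius $2\ell$ about $z$.
\end{lemma}

\begin{proof}
Uniformize $\Omega$ and $V$ by $\D$, with $0$ lying over $z$ and $h_1(z)$, respectively. Lift $h_i$ to $H_i:\D\to\D$ so that $H_1(0)=0$ and $d_\D(H_2(0),0)<\varepsilon_0$. Let $a_j$ be the deck transformation determined by $\alpha_j$, and write $H_i\circ a_j=b_{ij}\circ H_i$.

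By (U1), two points at distance $\varepsilon_0$ in $\D$ project to points at distance $\varepsilon_0$ in $V$. So $d_\D(H_1,H_2)$ stays below $\varepsilon_0$ along the lift of $\alpha_j$ that starts at $0$. It follows that $d_\D(b_{1j}(0),b_{2j}(0))<2\varepsilon_0$. By (U1) again, $b_{1j}=b_{2j}$. We call this transformation $b_j$. Both $a_j$ and $b_j$ move $0$ by at most $\ell$.

Suppose that there is a sequence of counterexamples with $\eta\to1$. Along a subsequence, $a_j$ and $b_j$ converge in $\operatorname{Aut}(\D)$, and $H_i$ converges to an automorphism $M_i$ by the Schwarz lemma. Then $M_2^{-1}\circ M_1$ commutes with the limits of $a_1$ and $a_2$. Since $\pi_1(\Omega)$ is free, $a_1$ and $a_2$ generate a discrete free group of rank two. An algebraic limit of discrete faithful representations of this group is faithful \cite{Jo}, so the two limits do not commute. The centralizer of a non-trivial element of $\operatorname{Aut}(\D)$ is abelian, and hence $M_1=M_2$. Therefore $d_\D(H_1,H_2)\to0$ uniformly on the ball of radius $2\ell$, a contradiction.
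\end{proof}

\subsection{Normalized end maps}

We use the Ahlfors five islands theorem \cite{Be} in the following form. Given a domain $O$ meeting $J(f)$ and five Jordan domains with disjoint closures, at least one of the five carries a univalent branch of some $f^{-n}$, $n\geq1$, with values in $O$.

A \textbf{horseshoe} on an admissible disk $D$ is a pair of univalent branches $\varphi_1,\varphi_2:D\to D$ of the same $f^{-n}$ whose images have disjoint closures contained in $D$. For a word $w=i_1\cdots i_p$ in the letters $1,2$, put $\varphi_w=\varphi_{i_1}\circ\cdots\circ\varphi_{i_p}$. By the Schwarz lemma, $\diam\varphi_w(D)\to0$ as the length of $w$ tends to infinity. By complete invariance, $\varphi_w$ maps $D\cap U$ into itself, and $\varphi_w(D)\cap K_U=\varphi_w(D\cap K_U)$ is non-empty, open and closed in $K_U$.

\begin{lemma}\label{lem:horse}
Every admissible disk meets infinitely many components of $K_U$, and compactly contains an admissible disk that carries a horseshoe.
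\end{lemma}

\begin{proof}
An admissible disk $D$ meets $J(f)$, so $f^n(D\cap K_U)\supset J(f)$ for some $n$. This gives the first assertion.

Now choose nine admissible disks $P_i\Subset D$ with disjoint closures. In each $P_i$ choose two compactly contained admissible disks with disjoint closures. By the five islands theorem, for each $i$ there is an index $\tau(i)$ such that $P_{\tau(i)}$ carries inverse branches into both of these subdisks of $P_i$. Let $i$ be periodic under $\tau$. Composing branches along its cycle, we get inverse branches from $P_i$ into each of its two subdisks. Suitable iterates of these two maps are branches of the same $f^{-n}$.
\end{proof}

\begin{lemma}\label{lem:inj}
An end map on $D$ is injective on $D'\cap U$ for some admissible disk $D'\Subset D$.
\end{lemma}

\begin{proof}
Shrinking $D$, we may assume that the end map $h$ is holomorphic near $\partial D$ and omits $\infty$. Choose an admissible disk $Q$ for $V$ that meets $h(D\cap U)$ and whose closure avoids $h(\partial D)$. Then $h$ maps a component of $h^{-1}(Q\cap V)$ properly onto $Q\cap V$. On this component write $h=B'\circ\iota$ as in Lemma~\ref{lem:fill}.

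By Lemma~\ref{lem:horse} for $g$ and by (E1), there is an admissible disk $Q'\Subset Q$ whose closure contains no critical value of $B'$. Hence $\partial Q'$ lifts under $h$ to a Jordan curve in $D\cap U$ on which $h$ is injective. This curve bounds a disk $D'\Subset D$. The disk $D'$ meets $K_U$, since otherwise $\partial Q'$ would be contractible in $V\sm\{\infty\}$. Now apply Lemma~\ref{lem:arg}(b).
\end{proof}

Fix $\rho$ with $K_V\subset\{|w|<\rho\}$. Fix $r>0$ such that $|g|<\rho$ on the closed $r$-neighborhood of $K_V$. Given admissible disks $P\Subset D$, we call a holomorphic or quasiregular end map $h$ on $D$ \textbf{normalized on $P$} if
\[
|h|<\rho\ \text{ on }\ov P\cap U\qquad\text{and}\qquad\diam h(\partial P)\geq r .
\]

\begin{lemma}\label{lem:scale}
Let $h$ be a holomorphic or quasiregular end map on $D$ with $|h|<\rho$ on $\ov P\cap U$. Then $g^m\circ h$ is normalized on $P$ for some $m\geq0$.
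\end{lemma}

\begin{proof}
Suppose that $\diam h(\partial P)<r$. By Lemma~\ref{lem:arg}(a), the convex hull of $h(\partial P)$ contains $h(\ov P\cap U)$ and a point of $K_V$. Hence $|g\circ h|<\rho$ on $\ov P\cap U$, and we can repeat the argument with the end map $g\circ h$. If the process never stopped, all iterates of $g$ would be bounded by $\rho$ on the set $O\cap V$ of Lemma~\ref{lem:arg}(a). They are also bounded on $O\cap K_V$. This is impossible, because $O$ meets $J(g)$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $h_n$ be $k_n$-quasiregular end maps on $D$, normalized on $P$, with $k_n\to1$. Then a subsequence converges locally uniformly to a holomorphic map $h:D\cap U\to V$. Moreover, $h_n(z)\to K_V$ as $z\to P\cap K_U$, uniformly in $n$. In particular, $h$ is an end map on $P$.
\end{lemma}

\begin{proof}
Choose $k_n$-quasiconformal homeomorphisms $q_n$ of $\Cc$, fixing $0,1,\infty$, such that $h_n\circ q_n^{-1}$ is holomorphic. Then $q_n\to\id$ uniformly. Montel's theorem gives a convergent subsequence. The limit is non-constant by the normalization, so it takes values in $V$ by Hurwitz's theorem.

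The functions $\mathcal G\circ h_n\circ q_n^{-1}$ are harmonic and uniformly bounded on $q_n(P\cap U)$, and they tend to $0$ at $q_n(P\cap K_U)$. The sets $q_n(K_U)$ are uniformly perfect with a common constant. By (U2),
\[
\mathcal G(h_n(z))\leq C\dist\bigl(q_n(z),q_n(P\cap K_U)\bigr)^\alpha\qquad(z\in P\cap U),
\]
with $C$ and $\alpha$ independent of $n$. Since the maps $q_n$ are equicontinuous, the second assertion follows.
\end{proof}

We can now prove the substitute for Levin's finiteness theorem \cite{Le}.

\begin{proposition}\label{prop:finite}
For admissible disks $P\Subset D$, only finitely many end maps on $D$ are normalized on $P$.
\end{proposition}

\begin{proof}
Otherwise, Lemma~\ref{lem:compact} gives distinct normalized maps $h_n$ that converge to an end map $h$ on $P$. By Lemmas~\ref{lem:inj} and~\ref{lem:horse}, there is an admissible disk $D'\Subset P$ that carries a horseshoe $\varphi_1,\varphi_2$, such that $h$ is injective on a neighborhood of $\ov{D'}\cap U$. Put $\Omega=D'\cap U$. For large $n$, the map $h_n$ is injective on $\partial D'$. By Lemma~\ref{lem:arg}(b), it maps $\Omega$ conformally onto $\Delta_n\cap V$, where $\partial\Delta_n=h_n(\partial D')$.

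Regard $h_n$ as a map $\Omega\to V$. If $d_V(h_n(z),\partial\Delta_n)\geq t$, then the universal covering of $V$ centered at $h_n(z)$ maps the hyperbolic disk of radius $t$ into $\Delta_n\cap V$. By the Schwarz lemma, $\|h_n'(z)\|\geq\tanh(t/2)$. The curves $\partial\Delta_n$ lie in a fixed compact subset of $V$. So Lemma~\ref{lem:compact} gives
\begin{equation}\label{eq:isom}
\|h_n'(z)\|\to1\quad\text{as }z\to D'\cap K_U,\ \text{ uniformly for large }n .
\end{equation}
The same holds for $h$.

Fix $x\in D'\cap K_U$ and $z_0\in\Omega$. The points $\varphi_1(x)$ and $\varphi_2(x)$ lie in different components of $K_U$. By (E1), for $i=1,2$ there is a smooth loop $\alpha_i$ in $\Omega$, based at $z_0$, that winds once around $\varphi_i(x)$ and zero times around the other point. Let $\ell$ bound the hyperbolic lengths of these loops and the distances $d_\Omega(z_0,\varphi_i(z_0))$. Let $\eta$ be given by Lemma~\ref{lem:prop}.

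Put $z_w=\varphi_w(z_0)$. The loops $\varphi_w(\alpha_1)$ and $\varphi_w(\alpha_2)$ at $z_w$ have length at most $\ell$. Their winding numbers about $\varphi_{w1}(x)$ and $\varphi_{w2}(x)$ are $(1,0)$ and $(0,1)$. Commuting elements of a free group are powers of a common element, so these loops do not commute. Also, the four loops $\varphi_{wi}(\alpha_j)$ lie within distance $2\ell$ of $z_w$.

By \eqref{eq:isom}, there is a word $w_0$ such that $\|h'(z_w)\|\geq\eta$ and $\|h_n'(z_w)\|\geq\eta$ for all large $n$ and all words $w$ that begin with $w_0$. For large $n$, the inequality
\[
d_V(h_n,h)<\varepsilon_0\quad\text{on }\varphi_w(\alpha_1\cup\alpha_2)
\]
holds for $w=w_0$. By Lemma~\ref{lem:prop}, it passes from $w$ to $w1$ and $w2$. So it holds for all words that begin with $w_0$. The corresponding points $z_w$ accumulate on each of the sets $\varphi_{w_0u}(D'\cap K_U)$, and hence on infinitely many components of $K_U$. By Proposition~\ref{prop:identity}, $h_n=h$ on $\Omega$, and therefore on $D\cap U$, for all large $n$. This contradicts the choice of the $h_n$.
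\end{proof}

\section{The global semiconjugacy}

\subsection{Semiconjugacies of simple parabolic maps}

Let $f$ be simple parabolic with basin $U$. Its iterates are simple parabolic with the same basin. We record three properties.

\medskip
\noindent(S1) Each component of $K_U$ is a point or a closed Jordan disk. The map $f$ has exactly one parabolic periodic point $x_f$. This point is fixed, with multiplier $1$ and one attracting petal.

\medskip
\noindent(S2) Each disk component of $K_U$ contains exactly one point that lands on a superattracting cycle. We call this point its \textbf{center}, and we regard a point component as its own center. The set of centers is completely invariant and contains all critical points of $f$ in $K_U$. In particular, each component of $K_U$ contains at most one point of the forward critical orbits.

\medskip
\noindent(S3) Suppose that $T\circ F=G\circ T$, where $F$ and $G$ are rational of degree at least two and $T$ is rational and non-constant. Then $T^{-1}(J(G))=J(F)$. A point $z$ lands on a superattracting (respectively, parabolic) cycle if and only if $T(z)$ does. If $F$ and $G$ are simple parabolic, then $T^{-1}$ takes the basin of $G$ to the basin of $F$, and the set of centers to the set of centers.

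\begin{proof}[Verification of {\rm(S1)--(S3)}]
Property (S1) holds because every Fatou domain other than $U$ is an eventually superattracting Jordan domain.

For (S2), note that $f$ maps components of $K_U$ onto components, points to points and disks to disks. There is no critical point on the boundary of a disk component, since near such a point the preimage of a Jordan curve is not an arc. The only postcritical point in the interior of a periodic disk is the superattracting periodic point. So the return map of this disk is totally ramified there, and (S2) holds for the disk. Now suppose that $f$ maps a disk $E$ onto a disk $E'$ with a unique center $c'$. Any critical value in $E'$ lands on the superattracting cycle, since its orbit is postcritical. So it equals $c'$. Thus $c'$ has exactly one preimage in $E$, which is the only possible critical point in $E$. Induction proves (S2).

The first assertion of (S3) is standard. The fibers of $T$ are finite, so $z$ is preperiodic if and only if $T(z)$ is. Comparing local degrees and multipliers in $T\circ F^n=G^n\circ T$ gives the second assertion. The third follows from the first two.
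\end{proof}

The next lemma is the reason that rational maps, rather than algebraic correspondences, appear in Theorem~\ref{thm:main}. Its proof uses the reduction to primitive semiconjugacies, as in the work of Pakovich \cite{Pa1}.

\begin{lemma}\label{lem:factor}
Let $F$ be simple parabolic with basin $U$. Let $A$ and $R$ be non-constant rational maps with $A\circ R=F\circ A$, and suppose that $A^{-1}(U)$ is connected. Then for all large $n$ there is a rational map $Y$ with
\[
Y\circ A=R^n,\qquad A\circ Y=F^n,\qquad Y\circ F=R\circ Y .
\]
\end{lemma}

\begin{proof}
The finite set $\Sigma=A^{-1}(x_F)$ is mapped into itself by $R$. Let $y\in\Sigma$ be periodic, and let $e=\deg_yA$. In local coordinates where $A(t)=t^e$, we see that $y$ is parabolic with $e$ attracting petals, all contained in $A^{-1}(U)$. Different petals lie in different Fatou domains, while $A^{-1}(U)$ is a connected subset of the Fatou set. Hence $y$ is the only periodic point in $\Sigma$, and $e=1$. In particular, an iterate of $R$ maps all of $\Sigma$ to $y$.

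The fields $\C(A,R^n)$ decrease with $n$ and contain $\C(A)$. By L\"uroth's theorem, they equal a fixed field $\C(T)$ for all large $n$. For such $n$ we have
\[
T\circ R\in\C(F\circ A,R^{n+1})\subset\C(T)\qquad\text{and}\qquad R^{n+1}\in\C(T\circ R).
\]
So we can write $A=A_1\circ T$ and $T\circ R=R_1\circ T$, and then
\[
A_1\circ R_1=F\circ A_1,\qquad \C(A_1,R_1)=\C(z).
\]
The second equality says that $(A_1,R_1)$ is injective outside a finite set. So for generic $x$, the map $R_1:A_1^{-1}(x)\to A_1^{-1}(F(x))$ is injective, and hence bijective. By continuity it is surjective for every $x$. Thus $R_1$ permutes the set $A_1^{-1}(x_F)=T(\Sigma)$. An iterate of $R_1$ maps this set to $T(y)$, so the set is $\{T(y)\}$. Since $\deg_yA=1$, we get $\deg A_1=1$.

It follows that $R^n\in\C(A)$, that is, $R^n=Y\circ A$. The other two identities hold after composition with $A$ on the right, and $A$ is surjective.
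\end{proof}

\subsection{From an end map to a proper map}

\begin{proposition}\label{prop:global}
Let $f$ be simple parabolic with basin $U$. Let $V$ be a completely invariant, infinitely-connected Fatou domain of a rational map $g$, and let $h$ be an end map from $U$ to $V$. Then there are iterates $F=f^k$ and $G=g^j$ with $k,j\geq1$, a proper holomorphic map $X_0:U\to V$, and integers $m,l\geq0$ such that
\[
X_0\circ F=G\circ X_0\qquad\text{and}\qquad g^m\circ h=X_0\circ f^l .
\]
\end{proposition}

\begin{proof}
The domain of $h$ is connected, so it is enough to obtain the second identity on a non-empty open set. We may therefore pass to a smaller admissible disk $D$ that carries a horseshoe $\varphi_1,\varphi_2$ and on which $|h|<\rho$.

\medskip
\noindent\textbf{Step 1. Two functional equations.}
Put $h_w=h\circ\varphi_w$. Write $w\approx w'$ if $g^a\circ h_w=g^b\circ h_{w'}$ for some $a,b\geq0$. This is an equivalence relation on words, and $w\approx w'$ implies $wu\approx w'u$. By Lemma~\ref{lem:scale} and Proposition~\ref{prop:finite}, there are finitely many classes.

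Choose $w$ so that the number of classes represented by words beginning with $w$ is minimal. Then for $i=1,2$ there is a word $u_i$ with first letter $i$ such that $wu_i\approx w$. After composing with iterates of $g$, we may write
\[
g^{a_i}\circ h_w\circ\varphi_{u_i}=g^b\circ h_w=:\pi\qquad(i=1,2).
\]

We claim that $a_i>b$. Otherwise $\pi\circ\varphi_{u_i}^n=g^{n(b-a_i)}\circ\pi$ for all $n$. As $\pi$ is an end map, the image of the left side eventually omits any given point of $V$. If $a_i=b$, the image of the right side does not depend on $n$. If $a_i<b$, it eventually contains any given non-exceptional point of $V$, by Lemma~\ref{lem:arg}(a) applied to $h_w$. Both cases are impossible.

Hence $g^{a_i-b}\circ\pi\circ\varphi_{u_i}=\pi$. Put $\psi_1=\varphi_{u_1u_2}$, $\psi_2=\varphi_{u_2u_1}$ and $G=g^{a_1+a_2-2b}$. Then $\psi_1$ and $\psi_2$ are inverse branches of the same iterate $F$ of $f$, their images are disjoint, and
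\begin{equation}\label{eq:two}
G\circ\pi\circ\psi_i=\pi\quad\text{on }D\cap U\qquad(i=1,2).
\end{equation}

\medskip
\noindent\textbf{Step 2. Linearization.}
Let $\kappa:D\to\C$ be the univalent Koenigs map of $\psi_1$, so that $\kappa\circ\psi_1=\kappa/\lambda$ with $|\lambda|>1$. The domains $D_n=\lambda^n\kappa(D)$ increase to $\C$. The formula
\[
L(\lambda^n\kappa(x))=F^n(x)\qquad(x\in D)
\]
defines a meromorphic function $L$ on $\C$ with $L(\lambda z)=F(L(z))$. The set $\Omega=L^{-1}(U)$ is the increasing union of the sets $\lambda^n\kappa(D\cap U)$, so it is connected. By \eqref{eq:two} with $i=1$, the formula
\[
\Lambda(\lambda^n\kappa(x))=G^n(\pi(x))\qquad(x\in D\cap U)
\]
defines a holomorphic map $\Lambda:\Omega\to V$ with $\Lambda(\lambda z)=G(\Lambda(z))$.

For $p=2,3$, consider the analytic curve
\[
\mathcal C_p=\{(z_1,\dots,z_p)\in\C^p: L(z_1)=\dots=L(z_p)\}.
\]
We say that a point of $\mathcal C_p$ lies over the common value of $L$.

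\begin{claim}\label{cl:conn}
In the normalization of any irreducible component of $\mathcal C_p$, the set of points lying over $U$ is non-empty and connected.
\end{claim}

\begin{proof}
Fix a base point in this normalization. For large $n$, let $\Sigma_n$ be the component containing the base point of the part that projects into $D_n^p$. These domains increase to the whole normalization. The substitution $z_i=\lambda^n\kappa(x_i)$ identifies $\Sigma_n$ with a domain in the normalization of a component of the compact algebraic curve $\{F^n(x_1)=\dots=F^n(x_p)\}$. At a boundary point of this domain some $x_i$ lies on $\partial D$, so $T:=F^n(x_1)$ lies in $U$. The critical values of $T$ are critical values of $F^n$. By (S2) and Lemma~\ref{lem:conn}, the part of $\Sigma_n$ over $U$ is non-empty and connected. Take the union over $n$.
\end{proof}

Call an irreducible component of $\mathcal C_2$ \textbf{good} if $\Lambda(z_1)=\Lambda(z_2)$ at all its points over $U$. By Claim~\ref{cl:conn}, on any other component this equality holds at only countably many points.

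\medskip
\noindent\textbf{Step 3. The quotient surface.}
Write $z\sim z'$ if $(z,z')$ lies on a good component. This relation is reflexive and symmetric. Suppose that $(z,z')$ and $(z',z'')$ lie on good components $\Gamma$ and $\Gamma'$. Parametrize local branches of $\Gamma$ and $\Gamma'$ at these points so that the coordinates near $z'$ agree. We obtain an irreducible component of $\mathcal C_3$ through $(z,z',z'')$ on which $(z_1,z_2)\in\Gamma$ and $(z_2,z_3)\in\Gamma'$. By Claim~\ref{cl:conn}, a non-empty open part of it lies over $U$, and there $\Lambda(z_1)=\Lambda(z_3)$. So its projection to the coordinates $(z_1,z_3)$ lies in a good component. Thus $\sim$ is transitive.

Let $\varpi:\C\to Z$ be the quotient by $\sim$. The union of the good components is closed in $\C^2$, and its two projections are open. Hence $\varpi$ is open and $Z$ is Hausdorff. Near any point of $\C$, choose coordinates in which $L(t)=t^e$. There $\mathcal C_2$ consists of the lines $t_2=\zeta t_1$ with $\zeta^e=1$. Those $\zeta$ whose lines belong to good components form a group, say of order $e'$. We take $t^{e'}$ as a chart on $Z$. In all these charts the map induced by $L$ is holomorphic and non-constant, so the charts are compatible. Thus $Z$ is a Riemann surface and $\varpi$ is holomorphic.

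The maps $L$ and $\Lambda$ descend to $A:Z\to\Cc$ and $B:W\to V$, where $W=\varpi(\Omega)=A^{-1}(U)$ is connected. Multiplication by $\lambda$ sends good components into good components, so it descends to a holomorphic map $R:Z\to Z$. With $s=\varpi\circ\kappa:D\to Z$, we have
\[
A\circ R=F\circ A,\qquad B\circ R=G\circ B,\qquad A\circ s=\id,\qquad B\circ s=\pi .
\]
By \eqref{eq:two}, the curve $x\mapsto(\lambda\kappa(\psi_i(x)),\kappa(x))$ lies in a good component. So $R\circ s\circ\psi_i=s$ for $i=1,2$. Since $s$ is injective, $R$ is not injective.

\medskip
\noindent\textbf{Step 4. The maps $R$ and $A$ are rational.}
The surface $Z$ is a holomorphic image of $\C$, so it is not hyperbolic. It is not a torus, for then $R$ would be an expanding affine map, contrary to $R(W)\subset W\neq Z$. So we may identify $Z$ with the complement in $\Cc$ of at most two points.

By the last sentence of Step 2, the map $(A,B)$ is injective on $W$ outside a countable set. Also $R^{-1}(W)=W$. Hence all but countably many points of $W$ have at most $\deg F\cdot\deg G$ preimages under $R$. By Picard's theorem $R$ is rational, and its degree is at least two. The finite set $\Cc\sm Z$ is backward invariant, so its points are superattracting fixed points of $R^2$.

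Take a B\"ottcher coordinate $t$ at such a point, in which $R^2(t)=t^e$. In a small punctured disk, $t$ belongs to the closed set $A^{-1}(K_U)$ if and only if $t^e$ does. So this set is invariant under the roots of unity of order $e^n$, for all $n$. It is therefore a union of circles about $0$. If $A$ had an essential singularity at $0$, both these circles and $W$ would accumulate at $0$. This contradicts the connectedness of $W$. Hence $A$ is rational.

\medskip
\noindent\textbf{Step 5. Conclusion.}
The preimage of $U$ under $A$ in $\Cc$ differs from $W$ by at most two points, so it is connected. Take $n$ and $Y$ from Lemma~\ref{lem:factor}, and put $X_0=B\circ Y$. This map is defined on $U$ minus a finite set and takes values in $V$. It extends holomorphically to $U$ by Picard's theorem. The extension still takes values in $V$, because $K_V$ has no isolated points. We have $X_0\circ F=G\circ X_0$, and on $D\cap U$,
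\[
X_0=B\circ Y\circ A\circ s=B\circ R^n\circ s=G^n\circ\pi .
\]
In particular, $X_0(z)\to K_V$ as $z\to D\cap J(f)$. Choose $q$ with $F^q(D)\supset J(f)$. Since $F^q$ is open and $X_0\circ F^q=G^q\circ X_0$, the same holds at every point of $J(f)=\partial U$. So $X_0$ is proper. Finally, if $\varphi_w$ is a branch of $f^{-l}$, then $G^n\circ g^b\circ h=X_0\circ f^l$ on $\varphi_w(D\cap U)$.
\end{proof}

\section{Extension across the Julia set}

In this section we show that the map $X_0$ is rational when $g$ is also simple parabolic, and we deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:rational}
Let $F$ and $G$ be simple parabolic with basins $U$ and $V$. Every proper holomorphic map $X_0:U\to V$ with $X_0\circ F=G\circ X_0$ is the restriction of a rational map.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:fill}, taking the centers of $G$ as marked points. We get $X_0=B\circ\iota$, where $B$ is rational and $\iota$ maps $U$ conformally onto $W=B^{-1}(V)$. The critical values of $B$ in $K_V$ are centers. So each component of $K_W$ is a point or a closed Jordan disk, and it contains exactly one point that $B$ maps to a center. Call this point special.

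The map $R=\iota\circ F\circ\iota^{-1}$ satisfies $B\circ R=G\circ B$ on $W$. By (S2), any point of $K_W$ that $G\circ B$ maps to a critical value of $B$ is special. By Lemma~\ref{lem:ext}, $R$ extends to a rational map.

We check that $R$ is simple parabolic. The domain $W$ is completely invariant, and $\partial W=B^{-1}(J(G))=J(R)$. So $W$ is a Fatou domain of $R$. It is infinitely-connected and parabolic, because $R|_W$ is conjugate to $F|_U$. Let $E$ be a disk component of $K_W$. By (S3), its special point lands on a superattracting cycle, so the interior of $E$ is eventually superattracting. A critical point of $R$ in $K_W$ is critical for $G\circ B$, so it is special, and so are its forward images. Hence the interior of $E$ contains at most one postcritical point. It also follows that $R$ has only one parabolic periodic point. If the orbit of $\partial E$ avoids this point, then the orbit of $B(\partial E)$ avoids $x_G$ by (S3). In that case $B(\partial E)$ is a quasicircle. So is $\partial E$, because $B$ is locally conformal along it.

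Thus $\iota$ is a conformal conjugacy between the basins of two simple parabolic maps. By Theorem B it is M\"obius, and $X_0=B\circ\iota$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F=f^k$, $G=g^j$, $X_0$, $m$ and $l$ from Proposition~\ref{prop:global}. By Proposition~\ref{prop:rational}, $X_0$ is rational. By (S3), $X_0^{-1}(V)=U$, which is connected. So Lemma~\ref{lem:factor} gives a rational map $Y_0$ with $Y_0\circ X_0=F^n$ and $X_0\circ Y_0=G^n$. Put
\[
X=X_0\circ f^l,\qquad Y=f^{(k-1)l}\circ Y_0 .
\]
Then $g^m\circ h=X$ on $D\cap U$, while $Y\circ X=F^{n+l}$ and $X\circ Y=G^{n+l}$.

In particular, $X\circ F^{n+l}=G^{n+l}\circ X$. By (S2) and (S3), any point of $K_U$ that $X$ maps to a critical value of $g^m$ is a center. Lemma~\ref{lem:ext}, with $S=g^m$ and $T=X$, shows that $h$ extends meromorphically to $D$.

A proper holomorphic map $h:U\to V$ restricts to an end map on any admissible disk. So $g^m\circ h=X$ on all of $U$, and Lemma~\ref{lem:ext} with $D=\Cc$ shows that $h$ is rational. The extension satisfies $h^{-1}(V)=X^{-1}(V)=U$. If $h$ is injective on $U$, it therefore has degree one.
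\end{proof}

\section{Classification of ends and an example}

For condition (4) of Theorem~\ref{thm:class} we use two known results, in the form given in \cite[Section 2]{JX}.

\begin{theoremI}{\rm(\cite[Theorem 2]{In})}
Let $F$ and $G$ be rational maps, and let $\sigma$ be a non-constant holomorphic map on a domain $O$. Suppose that $\sigma\circ F=G\circ\sigma$ on a non-empty open set $O'\subset O$ with $F(O')\subset O$. Then there are a connected Riemann surface $Z$ and holomorphic maps $R:Z\to Z$ and $A,B:Z\to\Cc$ with $A\circ R=F\circ A$ and $B\circ R=G\circ B$. The fibers of $R$ have at most $\deg F\cdot\deg G$ points. Some open set $O_Z\subset Z$ is mapped conformally onto $O$ by $A$, and $B=\sigma\circ A$ on $O_Z$.
\end{theoremI}

\begin{theoremE}{\rm(\cite[Theorem 2]{Er}; see also \cite{BE})}
Let $F$ and $R$ be rational maps of degree at least two. If a transcendental meromorphic function $A$ on $\C$ or $\C\sm\{0\}$ satisfies $A\circ R=F\circ A$, then $F$ is a Latt\`es map.
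\end{theoremE}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The implication (1)$\Rightarrow$(2) is trivial, and (1)$\Rightarrow$(3) is part of Theorem~\ref{thm:main}.

(2)$\Rightarrow$(1). We use the coordinates of Section 3. Let $h_n$ be a $(1+1/n)$-quasiconformal end map on $D_n$. Shrinking $D_n$, we may assume that $|h_n|<\rho$. Fix five admissible disks with disjoint closures. Along a subsequence, one of them, say $D$, carries univalent inverse branches $\varphi_n:D\to D_n$ of iterates of $f$. Fix an admissible disk $P\Subset D$. By Lemma~\ref{lem:scale}, suitable maps $g^{m_n}\circ h_n\circ\varphi_n$ are normalized on $P$. Lemma~\ref{lem:compact} gives a holomorphic end map as a limit, and Lemma~\ref{lem:inj} gives an injective one.

(3)$\Rightarrow$(1) and (3)$\Rightarrow$(4). We have $X\circ f^k=g^j\circ X$. By (S3), $X$ restricts to an end map on any admissible disk, and Lemma~\ref{lem:inj} gives (1). Also $X(x_f)=x_g$. The map $X$ is locally conformal at $x_f$, because $Y\circ X=f^k$ is. This gives (4).

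(4)$\Rightarrow$(3). Apply Inou's theorem to $F=f^k$, $G=g^j$ and a conformal conjugacy $\sigma$ of the germs. The map $R$ has a fixed point of multiplier $1$ in $O_Z$ and is not the identity. So $Z$ is neither hyperbolic nor a torus. As in Step 4 above, $Z$ is $\Cc$ minus at most two points, $R$ is rational, and $\Cc\sm Z$ is backward invariant. If $R$ had degree one, it would be a parabolic M\"obius map whose only periodic point lies in $Z$. Then $Z=\Cc$, so $A$ would be rational and $\deg F=1$. Hence $\deg R\geq2$. By Eremenko's theorem, $A$ and $B$ are rational.

The set $O_Z$ meets $J(R)$. So every non-exceptional point has the form $R^n(z)$ with $z\in O_Z$. If $A$ is critical at such a point, then its value there is a critical value of $F^n$, since $A\circ R^n=F^n\circ A$ and $A$ is injective on $O_Z$. The exceptional points of $R$ are mapped by $A$ into superattracting cycles. Thus all critical values of $A$ lie in the forward critical orbits of $F$. By (S2) and Lemma~\ref{lem:conn}, $A^{-1}(U)$ is connected. Likewise $B^{-1}(V)$ is connected.

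By Lemma~\ref{lem:factor}, for large $n$ there are rational maps $Y_1,Y_2$ with
\[
Y_1\circ A=Y_2\circ B=R^n,\qquad A\circ Y_1=F^n,\qquad B\circ Y_2=G^n .
\]
Then $X=B\circ Y_1$ and $Y=A\circ Y_2$ satisfy $Y\circ X=F^{2n}$ and $X\circ Y=G^{2n}$.
\end{proof}

In the next proof we use the following fact several times.
\begin{equation}\label{eq:root}
\text{Two germs tangent to the identity with the same $n$-th iterate are equal.}
\end{equation}
Indeed, if the germs differ by $cz^p+\cdots$, their $n$-th iterates differ by $ncz^p+\cdots$.

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
(1) If $S\circ T$ has a parabolic fixed point $x$, then $T$ conjugates its germ at $x$ to the germ of $T\circ S$ at $T(x)$. So maps related by elementary transformations satisfy condition (4) of Theorem~\ref{thm:class}, and their basins share an end.

Conversely, take $X,Y,k,j$ as in condition (3). The degrees of $f$ and $g$ are equal, so $k=j$. The map $X$ conjugates the parabolic germs of $f^k$ and $g^k$. By \eqref{eq:root},
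\begin{equation}\label{eq:shift}
X\circ f=g\circ X\qquad\text{and}\qquad f^k\in\C(X).
\end{equation}
We show by induction on $\deg X$ that any two rational maps satisfying \eqref{eq:shift} are related by elementary transformations.

Write $\C(X,f)=\C(T)$. Suppose first that $\deg T=1$. If $\C(X,f^n)=\C(z)$, then $f\in\C(X\circ f,f^{n+1})\subset\C(X,f^{n+1})$, and so $\C(X,f^{n+1})=\C(z)$. Thus $\C(X)=\C(X,f^k)=\C(z)$. So $X$ is a M\"obius conjugacy, which is an elementary transformation.

If $\deg T\geq2$, write $f=S\circ T$ and $X=X_1\circ T$, and put $f_1=T\circ S$. Cancelling $T$ on the right in
\[
X_1\circ f_1\circ T=g\circ X_1\circ T\qquad\text{and}\qquad f_1^k\circ T=T\circ f^k\in\C(X_1\circ T),
\]
we obtain \eqref{eq:shift} for $f_1$ and $X_1$. Since $\deg X_1<\deg X$, this completes the induction. If $f$ is indecomposable, every elementary transformation of $f$ is a M\"obius conjugation.

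\medskip
(2) Let $g$ have degree $d$, and take $X,Y,k,j$ as in condition (3). Then $(\deg f)^k=d^j$. So $(k,j)=(nk_0,nj_0)$, where $(k_0,j_0)$ is the least positive solution of this equation. Put $F=f^{k_0}$ and $G=g^{j_0}$. By \eqref{eq:root},
\[
X\circ F=G\circ X,\qquad Y\circ G=F\circ Y,\qquad Y\circ X=F^n,\qquad X\circ Y=G^n .
\]
Hence $X$ maps the fixed points of each $F^p$ bijectively onto those of $G^p$. It takes superattracting points to superattracting points. At every other periodic point $F^n$ is locally conformal, so $X$ is a local conjugacy there. Thus $F$ and $G$ have the same multipliers in every period, with multiplicities.

By McMullen's theorem \cite{Mc}, apart from flexible Latt\`es maps, only finitely many conjugacy classes of a given degree have prescribed multipliers in every period. Since $F$ does not depend on $g$, there are finitely many classes for $G$. By \eqref{eq:root}, $G$ determines $g$.

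\medskip
(3) We adapt an example of Ye \cite{Ye} of two maps with the same measure of maximal entropy. Put $\omega=e^{2\pi i/3}$ and
\[
T(x)=x^3-3x,\qquad S_1(z)=z+z^{-1},\qquad S_2(z)=S_1(\omega z).
\]
Then $T\circ S_1=T\circ S_2=z^3+z^{-3}$. This map has critical values $\pm2$ and $\infty$, and it sends $2$ to the regular value $65/8$. Choose a M\"obius map $M$ such that $H=M\circ T\circ S_1$ fixes $2$ with multiplier $1$. In the coordinate $\zeta=1/(z-2)$ we have $H=H_0+t$. Here $H_0(\zeta)=\zeta+O(1/\zeta)$ is a fixed map with six simple poles, and $t$ can be prescribed by the choice of $M$. Fix $c$ with $|H_0(\zeta)-\zeta|\leq1$ for $|\zeta|\geq c$, and take $t>0$ large.

The half-plane $\{\re\zeta>c\}$ is then invariant, is attracted to the parabolic point, and contains all critical values of $H$. Let $\Pi=\{\re\zeta<c\}$. On the closure of $\Pi$ in $\Cc$, the map $H$ has six inverse branches, with disjoint images in $\Pi\cup\{\infty\}$. Five of the images lie near the finite poles of $H_0$ and are compact in $\Pi$. So these five branches contract the hyperbolic metric of $\Pi$ uniformly. The sixth branch decreases real parts by at least $1$.

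Each component of $J(H)$ lies in the nested intersection determined by a sequence of these branches. If the first five branches occur infinitely often, the intersection is a point, by contraction. Otherwise it is an iterated preimage of $\zeta=\infty$. Hence $J(H)$ is a Cantor set.

Return to the coordinate $z$, and put $f=S_1\circ M\circ T$ and $g=S_2\circ M\circ T$. The map $M\circ T$ semiconjugates both of them to $H$. By (S3), $J(f)=J(g)$, and this is a Cantor set. The maps have parabolic fixed points
\[
x_f=S_1(2)=5/2,\qquad x_g=S_2(2)=2\omega+\omega^2/2 .
\]
So $f$ and $g$ are simple parabolic maps of degree six with the same basin.

If a M\"obius map $\sigma$ conjugates an iterate of $f$ to an iterate of $g$, then it conjugates $f$ to $g$, by comparison of degrees and \eqref{eq:root}. For large $t$, the three points $M(\pm2)$ and $M(\infty)$ are close to $2$. Near $2$, each $S_i$ is injective and omits its own critical values $\pm2$. So for both $f$ and $g$, the point $\infty$ is the only critical point of local degree three. The points $\pm1$ are simple critical points that share their critical values with no other critical point. The remaining six critical points are mapped to $2$ and $-2$, three to each. Therefore $\sigma$ fixes $\infty$ and preserves $\{\pm1\}$, so $\sigma(z)=\pm z$. But $\sigma(x_f)=x_g$ is not real, a contradiction.
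\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
End maps are defined intrinsically. Indeed, $D\cap U$ is one side in $U$ of a Jordan curve, and tending to $K_U$ means leaving every compact subset of $U$. So we may replace $(f,U)$ and $(g,V)$ by conformally conjugate pairs. By Theorem A, we may assume that $f$ is simple parabolic with basin $U$.

Suppose that $V$ is attracting or superattracting. By \cite[Theorem 1.1]{CP}, the pair $(g,V)$ is conformally conjugate to a rational map acting on a completely invariant Fatou domain. Proposition~\ref{prop:global} then gives a proper map $X_0:U\to V$ with $X_0\circ f^k=g^j\circ X_0$. Orbits in $U$ leave every compact set, and so their images leave every compact subset of $V$. This is impossible in an attracting domain.

Hence $V$ is parabolic, and by Theorem A we may assume that $g$ is simple parabolic with basin $V$. By (S3), the rational maps $X$ and $Y$ of Theorem~\ref{thm:main} restrict to the required proper maps.
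\end{proof}

\end{document}
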